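# Bourgain–Brezis selection by barycentres

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short constructive proof that every differential form in a critical Besov or Triebel–Lizorkin space can be made bounded, within the same space, by subtracting a closed form. Each localized Littlewood–Paley block is corrected so that it vanishes at one point, the local barycentre of an energy measure. Boundedness then follows from a telescoping sum. This proves Arsénio's recent selection theorems at full strength and removes their restrictions $q\le p\le2$ and $p\le q\le2$. The only external tools are Young's inequality and the classical maximal inequalities.

## 1. Introduction

Let $n\ge2$ and $1\le l\le n-1$. Throughout, $Y$ is the space of $l$-forms on $\mathbb R^n$ with coefficients in one of the following spaces:

- **(B)** $\dot B^{n/p}_{p,q}$, with $1\le p<\infty$ and $1\le q<\infty$;
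- **(F)** $\dot F^{n/p}_{p,q}$, with $1<p<\infty$ and $1\le q\le\infty$.

**Theorem.** *For every $v\in Y$ there is $u\in Y\cap L^\infty$ such that $du=dv$ and*
$$
\|u\|_{L^\infty}+\|u\|_Y\le C(n,p,q)\,\|v\|_Y .
$$
*In particular, $d[Y]=d[Y\cap L^\infty]$, with equivalent quotient norms.*

### Previous results

Bourgain and Brezis [3, 4] proved this for $\dot W^{1,n}$ by a nonlinear approximation scheme followed by an iteration. Bousquet, Mironescu and Russ [5] and Bousquet, Russ, Wang and Yung [6] extended that method to $\dot F^{n/p}_{p,q}$ with $1<p,q<\infty$ and $p>n-l$.

A second approach is by duality. Maz'ya [12, 13] treated $\dot H^{n/2}$ for $l=n-1$ and $l=1$. Arsénio [1] treated $\dot H^{n/2}$ in all degrees, as well as discrete families of exponents $p$ tending to $1$. Dai, Deng, Shi, Wu and Yang [10] obtained the Sobolev spaces $\dot F^{n/p}_{p,2}$ for all $1<p<\infty$, using an operator-valued version of Stolyarov's theorem [14] on Maz'ya's $\Phi$-inequalities. Arsénio [2, Theorems 1.1 and 1.2] then proved the Theorem for
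$$
\dot B^{n/p}_{p,q},\quad 1\le q\le p\le2,
\qquad\text{and}\qquad
\dot F^{n/p}_{p,q},\quad 1<p\le q\le2 .
$$
For the divergence equation, see also the constructions of bounded solutions in [8] and the interpolation results in [9].

### What is new

The main contribution is the proof. The solution is given by one formula,
$$
u=\sum_{j\in\mathbb Z}\ \sum_{Q\in\mathcal Q_j}\Big(\chi_Q\,\Delta_jv-d(\chi_Q\,\alpha_Q)\Big).
$$
Here $(\chi_Q)_{Q\in\mathcal Q_j}$ is a partition of unity at scale $2^{-j}$. The form $\alpha_Q$ is an affine primitive of the constant form $\Delta_jv(z_Q)$ and vanishes at $z_Q$. The point $z_Q$ is the barycentre, on $2Q$, of a finite measure built from $v$.

The term indexed by $Q$ vanishes at $z_Q$, so it gains a factor $2^j|x-z_Q|$. The lemma in Section 3 shows that, with barycentres, this gain makes the series absolutely and boundedly convergent.

The proof in [2] passes through a duality principle, a regularization procedure, the trace-free Beurling–Ahlfors transform and a nonlinear cancellation estimate. That estimate in turn requires kernel truncation, comparison with a single atom, and an inclusion–exclusion localization. None of these steps is needed here. Nor do we use the $\Phi$-inequalities of [10, 14] or the approximation and iteration of [3–6].

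The range of exponents is also larger. The Theorem contains all the ranges listed above. It also covers, for example, $\dot B^{n/p}_{p,q}$ with $p<q<\infty$ in every degree, and $\dot F^{n/p}_{p,q}$ with $1<p\le n-l$ and $q>2$. We make no claim about $\dot B^{n/p}_{p,\infty}$.

### Sources of ideas

Modifying Littlewood–Paley blocks with the help of slowly varying majorants goes back to [3]. Polynomial primitives of constants were used by Bousquet and Van Schaftingen [7] to prove Hardy inequalities. Controlling first moments by telescoping powers of masses is an idea of Stolyarov [14], and related estimates appear in [2, 10]. Those estimates are summed over space and concern an $L^1$ datum on the dual side. Our lemma is pointwise and is applied to the energy of $v$ itself. Step 4 below is the standard argument for summing smooth blocks.

## 2. Notation and a standard inequality

We write $A\lesssim B$ if $A\le CB$, where $C$ depends only on $n,p,q$ and fixed auxiliary functions. For points $x\in\mathbb R^n$ we put $|x|=\max_i|x_i|$, so the open balls $B(x,R)$ are cubes. For the kernels $\phi,\eta,\rho,\psi$ below, a subscript denotes dilation, as in $\phi_j(x)=2^{jn}\phi(2^jx)$.

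Let $\Delta_jv=\phi_j*v$, where $\widehat\phi\in C_c^\infty(\mathbb R^n\setminus\{0\})$ is real and radial and $\sum_j\widehat\phi(2^{-j}\xi)=1$ for $\xi\neq0$. As in [2], homogeneous spaces are subspaces of $\mathscr S_0'$, the tempered distributions modulo polynomials. In that space $v=\sum_j\Delta_jv$.

For a sequence $(f_j)_{j\in\mathbb Z}$ of functions or forms, set
$$
\|(f_j)\|_*=
\begin{cases}
\big\|(2^{jn/p}f_j)\big\|_{\ell^q(L^p)}&\text{in case (B)},\\[2pt]
\big\|(2^{jn/p}f_j)\big\|_{L^p(\ell^q)}&\text{in case (F)}.
\end{cases}
$$
By definition, $\|v\|_Y=\|(\Delta_jv)\|_*$.

Let $\eta(x)=(1+|x|)^{-n-1}$. Then
$$
\big\|(\eta_{j+m}*|f_j|)_j\big\|_*\lesssim\|(f_j)\|_*
\qquad\text{uniformly in } m\in\mathbb Z. \tag{1}
$$
In case (B) this is Young's inequality. In case (F) we use $\eta_i*|f|\lesssim Mf$, where $M$ is the Hardy–Littlewood maximal operator. For $q>1$, (1) then follows from the Fefferman–Stein inequality [11]:
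$$
\|(Mf_j)\|_{L^p(\ell^q)}\lesssim\|(f_j)\|_{L^p(\ell^q)},\qquad 1<p<\infty,\quad 1<q\le\infty .
$$
For $q=1$ it follows from the boundedness of $M$ on $L^{p'}$, because $\int h\sum_j\eta_{j+m}*F_j\lesssim\int Mh\sum_jF_j$ for all $h,F_j\ge0$.

Finally, let
$$
\mathcal Q_j=\{B(2^{-j}k,\,2^{-j}):k\in\mathbb Z^n\}.
$$
Each point lies in at most $2^n$ cubes of $\mathcal Q_j$. We write $2Q$ for the concentric double of $Q$. Fix $\chi\in C_c^\infty(B(0,1))$ with $\sum_{k\in\mathbb Z^n}\chi(\cdot-k)=1$. For $Q=B(2^{-j}k,2^{-j})$ put $\chi_Q(x)=\chi(2^jx-k)$. Then $\chi_Q$ is supported in $Q$, and $\sum_{Q\in\mathcal Q_j}\chi_Q=1$.

## 3. The barycentre lemma

Given a finite positive Borel measure $\mu$ on $\mathbb R^n$, define
$$
z_Q=\frac1{\mu(2Q)}\int_{2Q}y\,d\mu(y). \tag{2}
$$
If $\mu(2Q)=0$, let $z_Q$ be the centre of $Q$. In both cases $|x-z_Q|\le3\cdot2^{-j}$ for $x\in Q\in\mathcal Q_j$.

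**Lemma.** *For $0<\theta\le1$ and every $x\in\mathbb R^n$,*
$$
\sum_{j\in\mathbb Z}\ \sum_{Q\in\mathcal Q_j,\ Q\ni x}\mu(2Q)^\theta\;2^j|x-z_Q|
\ \le\ \frac{24\cdot2^n}{\theta}\,\mu(\mathbb R^n)^\theta .
$$

*Proof.* Put $B_i=B(x,2^{-i})$ and $a_i=\mu(B_i)^\theta$. The sequence $(a_i)_{i\in\mathbb Z}$ is nonincreasing and takes values in $[0,\mu(\mathbb R^n)^\theta]$.

Let $x\in Q\in\mathcal Q_j$ with $\mu(2Q)>0$. Then $B_j\subset2Q\subset B_{j-2}$. For $0\le t\le4$ we have
$$
t\le4\sum_{i\ge0}2^{-i}\,\mathbf 1_{\{t\ge2^{-i}\}},
$$
since for $t>0$ the first nonzero term on the right is already at least $t$. Apply this with $t=2^j|x-y|$ and average over $y\in2Q$ with respect to $\mu$. This gives
$$
2^j|x-z_Q|\le4\sum_{i\ge0}2^{-i}\Big(1-\frac{\mu(B_{j+i})}{\mu(2Q)}\Big).
$$
By concavity of $s^\theta$, we have $1-s\le(1-s^\theta)/\theta$ for $0\le s\le1$. Since $\mu(2Q)^\theta\le a_{j-2}$, it follows that
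$$
\mu(2Q)^\theta\,2^j|x-z_Q|\le\frac4\theta\sum_{i\ge0}2^{-i}\,(a_{j-2}-a_{j+i}). \tag{3}
$$
For fixed $i$, the sum over $j$ telescopes:
$$
\sum_{j\in\mathbb Z}(a_{j-2}-a_{j+i})\le(i+2)\,\mu(\mathbb R^n)^\theta .
$$
At most $2^n$ cubes contribute for each $j$, and $\sum_{i\ge0}(i+2)2^{-i}=6$. The lemma follows. $\square$

## 4. Proof of the Theorem

Fix $v\in Y$ and put
$$
v_j=\Delta_jv,\qquad g_j=\eta_j*|v_j| .
$$
Each $g_j$ is bounded, since $v_j\in L^p$. By (1), $\|(g_j)\|_*\lesssim\|v\|_Y$.

Choose a Schwartz function $\rho$ with $\widehat\rho=1$ near the support of $\widehat\phi$, so that $v_j=\rho_j*v_j$. We have $|\rho|+|\nabla\rho|\lesssim\eta$, and $\eta(\cdot+h)\lesssim\eta$ for $|h|\le3$. Therefore
$$
|v_j(y)|+2^{-j}|\nabla v_j(y)|\lesssim g_j(y)\lesssim g_j(x)
\qquad\text{if } |x-y|\le3\cdot2^{-j}. \tag{4}
$$

### Step 1. The energy measure

Let $r=p$ in case (F) and $r=\max(p,q)$ in case (B). Define
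$$
d\mu=\Big(\sup_{j\in\mathbb Z}2^{jn}g_j^{\,r}\Big)\,dx .
$$
Then
$$
\mu(\mathbb R^n)\lesssim\|v\|_Y^r . \tag{5}
$$
In case (F) this holds because $\mu(\mathbb R^n)=\|(2^{jn/p}g_j)\|_{L^p(\ell^\infty)}^p\le\|(g_j)\|_*^p$. In case (B), since $r\ge p$, Young's inequality gives $2^{jn/r}\|g_j\|_{L^r}\lesssim2^{jn/p}\|v_j\|_{L^p}$. Since also $r\ge q$,
$$
\mu(\mathbb R^n)\le\sum_j2^{jn}\|g_j\|_{L^r}^r\lesssim\sum_j\big(2^{jn/p}\|v_j\|_{L^p}\big)^r\le\|v\|_Y^r .
$$

If $x\in Q\in\mathcal Q_j$, then (4) gives $g_j(x)\lesssim g_j(y)$ for all $y\in Q$. Hence
$$
g_j(x)^r\lesssim2^{jn}\int_Qg_j(y)^r\,dy\le\mu(2Q). \tag{6}
$$
From now on, $z_Q$ denotes the barycentre (2) for this measure $\mu$.

### Step 2. The correction

For $Q\in\mathcal Q_j$, write $v_j(z_Q)=\sum_Ic_I\,dx_{i_1}\wedge\dots\wedge dx_{i_l}$, where $I=(i_1<\dots<i_l)$. Define the $(l-1)$-form
$$
\alpha_Q(x)=\sum_Ic_I\,(x-z_Q)_{i_1}\,dx_{i_2}\wedge\dots\wedge dx_{i_l}.
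$$
Its coefficients are affine, and $d\alpha_Q$ is the constant form $v_j(z_Q)$. By (4),
$$
|\alpha_Q(x)|\lesssim g_j(x)\,|x-z_Q|,\qquad|\nabla\alpha_Q(x)|\lesssim g_j(x)\qquad(x\in Q). \tag{7}
$$
Set
$$
w_j=d\sum_{Q\in\mathcal Q_j}\chi_Q\alpha_Q,\qquad u_j=v_j-w_j .
$$
The sum is locally finite, so these forms are smooth, and $du_j=dv_j$.

### Step 3. The $L^\infty$ bound

By the Leibniz rule,
$$
u_j=\sum_{Q\in\mathcal Q_j}\Big(\chi_Q\,\big(v_j-v_j(z_Q)\big)-d\chi_Q\wedge\alpha_Q\Big).
$$
Estimate the first term by the mean value theorem and (4), and the second by (7) and $|d\chi_Q|\lesssim2^j$. This gives
$$
|u_j(x)|\lesssim\sum_{Q\in\mathcal Q_j,\ Q\ni x}g_j(x)\;2^j|x-z_Q| . \tag{8}
$$
Now apply (6), the Lemma with $\theta=1/r$, and (5). For every $x\in\mathbb R^n$,
$$
\sum_j|u_j(x)|\lesssim\sum_j\ \sum_{Q\in\mathcal Q_j,\ Q\ni x}\mu(2Q)^{1/r}\,2^j|x-z_Q|\lesssim\mu(\mathbb R^n)^{1/r}\lesssim\|v\|_Y .
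$$
Thus $u=\sum_ju_j$ converges at every point, and $\|u\|_{L^\infty}\lesssim\|v\|_Y$. By dominated convergence the series also converges in $\mathscr S'$. Hence, in $\mathscr S_0'$,
$$
du=\sum_jdu_j=\sum_jdv_j=dv,\qquad v-u=\sum_jw_j .
$$

### Step 4. The bound in $Y$

Recall that $\nabla^2\alpha_Q=0$ and that $|x-z_Q|\le3\cdot2^{-j}$ on $Q$. So (7) and the Leibniz rule give
$$
|\nabla^Nw_j|\lesssim2^{jN}g_j\qquad(0\le N\le2n). \tag{9}
$$
Let $\mathcal L$ be the $n$-th power of the Laplacian. Since $\widehat\phi$ vanishes near the origin, $\phi=\mathcal L\psi$ for some Schwartz function $\psi$. Thus
$$
\Delta_{j+m}w_j=\phi_{j+m}*w_j=2^{-2n(j+m)}\,\psi_{j+m}*\mathcal Lw_j .
$$
Apply (9) to these two expressions, with $N=0$ and $N=2n$ respectively. Since $|\phi|+|\psi|\lesssim\eta$, we get
$$
|\Delta_{j+m}w_j|\lesssim\min(1,2^{-2nm})\;\eta_{j+m}*g_j\qquad(j,m\in\mathbb Z).
$$
The convergence of $v-u=\sum_jw_j$ in $\mathscr S_0'$ gives $\Delta_i(v-u)=\sum_m\Delta_iw_{i-m}$ pointwise. By the triangle inequality, the substitution $i=j+m$, and (1),
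$$
\|v-u\|_Y\le\sum_{m\in\mathbb Z}2^{mn/p}\big\|(\Delta_{j+m}w_j)_j\big\|_*
\lesssim\sum_{m\in\mathbb Z}2^{mn/p}\min(1,2^{-2nm})\,\|(g_j)\|_*\lesssim\|v\|_Y .
$$
The last series converges because $0<n/p<2n$. Hence $u\in Y$ and $\|u\|_Y\lesssim\|v\|_Y$.

Taking the infimum over all $v\in Y$ with a given differential $f$ yields $\|f\|_{d[Y\cap L^\infty]}\lesssim\|f\|_{d[Y]}$. The reverse inequality is trivial. This proves the Theorem. $\square$

## 5. Two complements

Neither statement in this section is needed for the Theorem.

**The form $u$ is continuous.** Write $a_i(x)=\mu(B(x,2^{-i}))^{1/r}$ and
$$
\delta_j(x)=\sum_{i\ge0}2^{-i}\big(a_{j-2}(x)-a_{j+i}(x)\big)\ge0 .
$$
By (8), (6) and (3), $|u_j|\lesssim\delta_j$. Since $\mu$ has an integrable density, each $\delta_j$ is continuous, and telescoping gives $\sum_j\delta_j(x)=6\,\mu(\mathbb R^n)^{1/r}$ for every $x$. By Dini's theorem, $\sum_j\delta_j$ converges locally uniformly. Hence so does $\sum_ju_j$.

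**Other operators.** Let $A(D)=\sum_{|\beta|=K}A_\beta\partial^\beta$ with $K\ge1$, where the $A_\beta:V\to E$ are linear maps between finite-dimensional spaces whose ranges together span $E$. Let $L(D)$ be any constant-coefficient differential operator with $L(D)A(D)=0$. Then the selection statement of the Theorem holds for $E$-valued $v$, with $L(D)u=L(D)v$ in place of $du=dv$ and a constant depending also on $A$.

To see this, choose linear maps $R_\beta:E\to V$ with $\sum_\beta A_\beta R_\beta=\mathrm{Id}$. In Step 2, take
$$
\alpha_Q(x)=\sum_{|\beta|=K}\frac{(x-z_Q)^\beta}{\beta!}\,R_\beta\,v_j(z_Q),
\qquad
w_j=A(D)\sum_{Q\in\mathcal Q_j}\chi_Q\alpha_Q .
$$
Then $A(D)\alpha_Q=v_j(z_Q)$ and $\nabla^{K+1}\alpha_Q=0$. On $Q$ we have $|\nabla^i\alpha_Q(x)|\lesssim g_j(x)|x-z_Q|^{K-i}$ for $0\le i\le K$. The Leibniz rule again gives (8) and (9), and the rest of the proof is unchanged.
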